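\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cl}{\operatorname{cl}}

\title{Countable matroid intersection without augmenting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jo\'o proved Nash-Williams' Matroid Intersection Conjecture for finitary matroids on a countable ground set. We give a short proof from first principles. Augmenting paths and the exchange digraph are replaced by one rule: insert an element that is not spanned in the first matroid, and if this creates a circuit in the second, delete an oldest element of that circuit. The finite intersection theorem is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

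A matroid is \emph{finitary} if a set is independent whenever all its finite subsets are. We give a new proof of the following theorem.

\begin{theorem}[Jo\'o {\cite[Theorem 1.3]{Joo}}]\label{main}
Let $M$ and $N$ be finitary matroids on a countable set $E$. Then there are a common independent set $I$ and a partition $E=E_M\sqcup E_N$ such that $I\cap E_M$ spans $E_M$ in $M$ and $I\cap E_N$ spans $E_N$ in $N$.
\end{theorem}

\subsection*{Previous work}
For finite $E$ this is Edmonds' theorem \cite{Edm}. Nash-Williams conjectured it for every $E$, and as far as we know the uncountable case is open. Aharoni and Ziv \cite{AZ} proved Theorem~\ref{main} when one matroid is a direct sum of matroids of finite rank. Bowler and Carmesin \cite{BC} simplified and slightly extended that result.

The simplest earlier proof of Theorem~\ref{main} that we know is Jo\'o's original one \cite{Joo}. His extension to direct sums of finitary and cofinitary matroids \cite{JooPC} follows the same plan with a more elaborate kind of augmenting path. A recent preprint \cite{OAI} shows that the word ``finitary'' cannot simply be omitted. (The note \cite{vdZ} announces a proof for all matroids, but the operator it calls closure is not the matroid closure, so it does not prove Theorem~\ref{main}.)

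\subsection*{What is new}
The core of \cite{Joo} is an infinite sequence of augmentations along paths in Edmonds' exchange digraph. One has to show that certain arcs survive an augmentation \cite[Lemma 3.1]{Joo}, that the invariant of the construction can be restored after it \cite[Lemma 6.4]{Joo}, and that the reachable parts of the changing digraphs stabilise and yield an obstruction in the limit \cite[7.3--7.8]{Joo}.

Our contribution is Lemma~\ref{oldest}, which replaces this analysis by single exchanges that always delete an oldest element of a circuit. Two short applications of this one lemma give both main steps of the proof. We use no digraphs, augmenting paths, circuit elimination arguments or duality, and we need neither the lemma that arbitrary unions of waves are waves nor Edmonds' theorem. The only prerequisites are the elementary facts in Section~\ref{prelim}.

\subsection*{What is borrowed}
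Waves, and the reduction to finding an $M$-independent base of $N$, come from Aharoni and Ziv \cite{AZ}; we modify their definition slightly. From Jo\'o \cite{Joo} we keep the plan of spanning one element at a time while excluding waves, and the idea of finding a wave among the elements that eventually stay in a sequence of sets. The statement of Lemma~\ref{onemore} is a variant of his Lemma~4.6, and statement \eqref{key} below is his Lemma~7.1. Both receive new proofs here. The deletion rule is inspired by deferred acceptance for matroids \cite{Fle} and by push--relabel and auction algorithms for finite matroids \cite{FM,BT}, with time of insertion playing the role of preference or price.

\section{Conventions}\label{prelim}

From now on all matroids are finitary and have the same countable ground set $E$. We write $X+x$ for $X\cup\{x\}$, $X-x$ for $X\setminus\{x\}$, and $\cl_M$ for closure in $M$. An \emph{$M$-base of $X$} is a maximal $M$-independent subset of $X$; it spans $X$. The following facts are standard (see \cite{Oxl} for background).

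If $f\in\cl(X+w)\setminus\cl(X)$, then $\cl(X+f)=\cl(X+w)$; this is the \emph{exchange property}. If $I$ is independent and $I+f$ is not, then $I+f$ contains a unique circuit $C$. This circuit is finite, and the bases of $I+f$ are the sets $I+f-b$ with $b\in C$. If $I$ is independent and $x\in\cl(I)$, then among the subsets of $I$ spanning $x$ there is one contained in all the others, the \emph{support} of $x$ in $I$.

\emph{We keep contracted elements as loops.} Thus $M/X$ is the finitary matroid on $E$ with closure $Y\mapsto\cl_M(X\cup Y)$. It depends only on $\cl_M(X)$, and $(M/X)/Y=M/(X\cup Y)$. A set $Y$ is independent in $M/X$ if and only if no $y\in Y$ lies in $\cl_M(X\cup(Y-y))$. We use three basic properties.
\begin{enumerate}
\item[(C1)] If $X\subseteq\cl_M(X')$, then every $M/X'$-independent set is $M/X$-independent.
\item[(C2)] If $X$ is $M$-independent, then $Y$ is $M/X$-independent if and only if $X\cap Y=\varnothing$ and $X\cup Y$ is $M$-independent.
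\item[(C3)] If $Y'$ is $M/X'$-independent for all finite $Y'\subseteq Y$ and finite $X'\subseteq X$, then $Y$ is $M/X$-independent.
\end{enumerate}

\section{The proof}

\subsection{Waves}
A set $B\subseteq E$ is a \emph{wave} of the pair $(M,N)$ if
\[
B\text{ is independent in }N/(E\setminus\cl_M(B)).
\]
A wave is $N$-independent, but we do not require it to be $M$-independent. The pair is \emph{loose} if its only wave is $\varnothing$. By (C1), for all $X,Y\subseteq E$,
\begin{equation}\label{mono}
\text{every wave of $(M,N/Y)$ is a wave of $(M/X,N)$.}
\end{equation}

\begin{lemma}\label{maxwave}
Every pair $(M,N)$ has a wave $B$ such that $(M/B,N/B)$ is loose.
\end{lemma}

\begin{proof}
Let $U$ be the union of a chain of waves. By (C1), every member of the chain is independent in the finitary matroid $N/(E\setminus\cl_M(U))$, and hence so is $U$. Zorn's lemma therefore gives a maximal wave $B$.

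Let $H$ be a wave of $(M/B,N/B)$ and put $X=E\setminus\cl_M(B\cup H)$. Then $B$ is independent in $N/X$ by (C1), and $H$ is independent in $(N/X)/B$ by definition. By (C2), $H$ is disjoint from $B$ and $B\cup H$ is a wave of $(M,N)$. So $H=\varnothing$.
\end{proof}

\subsection{Deleting an oldest element}
Call a nonempty family $\mathcal F$ of common independent sets of $M$ and $N$ \emph{flexible} if it has the following property:
\begin{quote}
whenever $I\in\mathcal F$, $f\in E\setminus\cl_M(I)$ and $J$ is an $N$-base of $I+f$, there is $I'\in\mathcal F$ such that $J\subseteq I'$ and $I\cup I'$ is $M$-independent.
\end{quote}
Here $I+f$ is $M$-independent, so if $J\in\mathcal F$ we may take $I'=J$.

\begin{lemma}\label{oldest}
If $(M,N)$ is loose and $\mathcal F$ is flexible, then every element of $E$ is spanned in $N$ by some member of $\mathcal F$.
\end{lemma}

\begin{proof}
Suppose that $z\notin\cl_N(I)$ for all $I\in\mathcal F$. Then no $I\in\mathcal F$ spans $E$ in $M$, since otherwise $I+z$ would be a nonempty wave.

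Make a list, indexed by $\mathbb N$, in which every element of $E$ occurs infinitely often. Start with any $I_0\in\mathcal F$, and in step $k=0,1,2,\dots$ do the following.
\begin{itemize}
\item Strike from the list the first remaining entry that is not in $\cl_M(I_k)$, and call this element $f_k$.
\item If $I_k+f_k$ is $N$-independent, let $J_k=I_k+f_k$. Otherwise obtain $J_k$ from $I_k+f_k$ by deleting an element of greatest age from its $N$-circuit. The \emph{age} of an element is the number of consecutive sets $I_k,I_{k-1},\dots$, counting back from $I_k$, that contain it. In particular $f_k$ has age $0$.
\item Choose $I_{k+1}\in\mathcal F$ such that $J_k\subseteq I_{k+1}$ and $I_k\cup I_{k+1}$ is $M$-independent.
\end{itemize}
Let $B$ be the set of elements that lie in $I_k$ for all large $k$, and let $X=E\setminus\cl_M(B)$. We shall show that $B+z$ is a wave.

\smallskip
\emph{Claim 1. Every $x\in X$ equals $f_k$ for infinitely many $k$.}

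Suppose that an element $x$ equals $f_k$ only finitely often. Then some occurrence of $x$ in the list is never struck. Only finitely many steps strike an earlier entry, so $x\in\cl_M(I_k)$ for all large $k$. For these $k$, the $M$-supports of $x$ in $I_k$ and in $I_{k+1}$ coincide, because both equal its support in the $M$-independent set $I_k\cup I_{k+1}$. So the support is eventually constant, and hence contained in $B$. Thus $x\notin X$.

\smallskip
\emph{Claim 2. Fix $t$. For $k\ge t$ put $O_k=I_t\cap\dots\cap I_k$ and $Y_k=I_k\setminus O_k$. Then $Y_k$ spans $f_t,\dots,f_{k-1}$ in $N$.}

By induction it suffices to show that $Y_k+f_k\subseteq\cl_N(Y_{k+1})$. Since $J_k\setminus O_k\subseteq Y_{k+1}$, an element $b\in Y_k+f_k$ lies in $Y_{k+1}$ unless it is deleted in step $k$ as an oldest element of an $N$-circuit $C$. In that case $C$ avoids $O_k$, because every element of $O_k$ is older than $b$. So $b$ is spanned by $C-b\subseteq J_k\setminus O_k\subseteq Y_{k+1}$.

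\smallskip
Now let $B'\subseteq B$ and $X'\subseteq X$ be finite. Choose $t$ such that $B'\subseteq I_k$ for all $k\ge t$. By the two claims, $X'\subseteq\cl_N(Y_k)$ for some $k\ge t$. The sets $B'+z$ and $Y_k$ are disjoint subsets of the $N$-independent set $I_k+z$. So $B'+z$ is independent in $N/Y_k$ by (C2), and hence in $N/X'$ by (C1).

By (C3), $B+z$ is independent in $N/X$. Since $E\setminus\cl_M(B+z)\subseteq X$, it is a nonempty wave. This contradicts looseness.
\end{proof}

\subsection{Two applications}

\begin{lemma}\label{onemore}
If $(M,N)$ is loose and $e\in E$, then every wave $H$ of $(M/e,N)$ is independent in $M/e$.
\end{lemma}

\begin{proof}
Put $W=\cl_M(H+e)$ and $N'=N/(E\setminus W)$. Then $H$ is $N'$-independent, and $(M,N')$ is loose by \eqref{mono}. Let $H_0$ be an $M/e$-base of $H$. Let $\mathcal F$ consist of the common independent sets $I$ of $M$ and $N'$ such that
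\[
\cl_{N'}(I)=\cl_{N'}(H_0)\qquad\text{and}\qquad \cl_M(I+w)=W\ \text{ for some }w\in E.
\]
Then $H_0\in\mathcal F$, with $w=e$.

To see that $\mathcal F$ is flexible for $(M,N')$, let $I\in\mathcal F$ and $f\notin\cl_M(I)$, and let $J$ be an $N'$-base of $I+f$. We show that $J\in\mathcal F$. If $f\notin W$, then $f$ is a loop of $N'$ and $J=I$. If $f\in W$, then $\cl_M(I+f)=W$ by the exchange property. The nonempty set $I+f$ is not a wave of $(M,N)$, so it is $N'$-dependent. Hence $\cl_{N'}(J)=\cl_{N'}(I)$ and $J+b=I+f$ for some $b$. So $J\in\mathcal F$, with $w=b$.

All members of $\mathcal F$ have the same $N'$-closure, so Lemma~\ref{oldest} gives $\cl_{N'}(H_0)=E$. As $H\supseteq H_0$ is $N'$-independent, $H=H_0$.
\end{proof}

\begin{proposition}\label{base}
If $(M,N)$ is loose, then $N$ has an $M$-independent base.
\end{proposition}

\begin{proof}
Call a common independent set $I$ \emph{good} if $(M/I,N/I)$ is loose. The empty set is good. We claim that the good sets form a flexible family.

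Let $I$ be good, let $f\notin\cl_M(I)$, and let $J$ be an $N$-base of $I+f$. Lemma~\ref{maxwave} gives a wave $H$ of $(M/J,N/J)$ such that $(M/I',N/I')$ is loose for $I'=J\cup H$. By (C2), $I'$ is $N$-independent. Since $J\subseteq I+f$ and $N/J=(N/I)/f$, statement \eqref{mono} shows that $H$ is also a wave of $(M/(I+f),N/I)$. By Lemma~\ref{onemore}, applied to the loose pair $(M/I,N/I)$, the set $H$ is independent in $M/(I+f)$. So $(I+f)\cup H$ is $M$-independent, and it contains $I\cup I'$. Thus $I'$ is good, and the claim follows. Lemma~\ref{oldest} now yields:
\begin{equation}\label{key}
\text{for every loose pair $(M,N)$, each element is spanned in $N$ by a good set.}
\end{equation}

Enumerate $E$ as $e_0,e_1,\dots$ and put $G_0=\varnothing$. Given a good set $G_k$, apply \eqref{key} to $(M/G_k,N/G_k)$ and $e_k$, and add the resulting set to $G_k$. By (C2) this gives a good set $G_{k+1}\supseteq G_k$ with $e_k\in\cl_N(G_{k+1})$. The union of the sets $G_k$ spans $E$ in $N$, and it is independent in both matroids because they are finitary.
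\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a wave $B$ as in Lemma~\ref{maxwave}. By Proposition~\ref{base}, $N/B$ has a base $J$ that is independent in $M/B$. Let $B_0$ be an $M$-base of $B$, and put
\[
E_M=\cl_M(B),\qquad E_N=E\setminus E_M,\qquad I=B_0\cup J.
\]
By (C2), $B\cup J$ is a base of $N$, and $I$ is $M$-independent since $M/B_0=M/B$. So $I$ is a common independent set. The elements of $E_M$ are loops of $M/B$, so $I\cap E_N=J$ and $I\cap E_M=B_0$. The latter set spans $E_M$ in $M$.

Finally, suppose that $x\in E_N\setminus\cl_N(J)$. Then $J+x$ is an $N$-independent subset of $E_N$, and the wave $B$ is independent in $N/E_N$. By (C1) and (C2), $B\cup(J+x)$ is $N$-independent. This is impossible, as it properly contains the base $B\cup J$. So $J$ spans $E_N$ in $N$.
\end{proof}

\section{The Hall-type form}

Jo\'o also states the theorem as a criterion for the existence of an $M$-independent base of $N$. For completeness we include the standard deduction. Write $N.W$ for $N/(E\setminus W)$.

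\begin{corollary}[{\cite[Theorem 1.5]{Joo}}, finitary case]\label{hall}
The matroid $N$ has an $M$-independent base if and only if the following holds: whenever $W\subseteq E$ has an $M$-base that is independent in $N.W$, the matroid $N.W$ has an $M$-independent base.
\end{corollary}

\begin{proof}
If $S$ is an $M$-independent base of $N$, then $S\cap W$ spans $N.W$ and so contains a base of it. Conversely, in the notation of the last proof, $B_0$ shows that the condition applies to $W=E_M$. It gives an $M$-independent base $K\subseteq E_M$ of $N/E_N=N/J$. Then $K\cup J$ is a base of $N$. It is $M$-independent because $J$ is independent in $M/K$ by (C1).
\end{proof}

The remaining results of \cite{Joo}, on nearly finitary and nearly cofinitary matroids and on common bases, are deduced in Section~5 of that paper from Corollary~\ref{hall} and earlier theorems. Those deductions apply unchanged, and we claim nothing new about them.

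\end{document}
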